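\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\mathbf a}
\newcommand{\vm}{\mathbf m}
\newcommand{\vn}{\mathbf n}
\newcommand{\vg}{\mathbf g}
\newcommand{\vz}{\mathbf z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\title{The exact threshold in Lazebnik's conjecture for graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lazebnik conjectured that the Tur\'an graph $T_s(n)$ has more proper $q$-colorings than every other graph of the same order and size. Ma and Naves found counterexamples with $q$ of order $s^2/\log s$. They also proved an approximate version of the conjecture, as $n\to\infty$, for large $s$ and $q\ge100s^2/\log s$. For every large $s$, we determine exactly the number of colors beyond which the conjecture holds in full, that is, for every $n$ and with a unique extremal graph. This threshold is $(\frac18+o(1))s^2/\log s$. More generally, for all large $q\ge\eps s^2/\log s$, one explicit inequality in $s$ and $q$ decides whether the conjecture holds for every $n$.
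\end{abstract}

\section{Introduction}

Let $P_G(q)$ be the number of ways to color the vertices of a graph $G$ with $q$ colors so that adjacent vertices get different colors. This is the \emph{chromatic polynomial} of Birkhoff~\cite{Birk}. Linial~\cite{Lin} and Wilf~\cite{Wilf} asked which graphs with $n$ vertices and $m$ edges maximize it. The best studied case is $m=e(T_s(n))$, where the \emph{Tur\'an graph} $T_s(n)$ is the complete $s$-partite graph on $n$ vertices with parts as equal as possible. For this case Lazebnik proposed the following answer (see~\cite{LPW,Fue}).

\begin{conjecture}[Lazebnik]\label{conj}
Let $q\ge s\ge2$. For every $n$, every $n$-vertex graph $G\not\cong T_s(n)$ with $e(T_s(n))$ edges satisfies $P_G(q)<P_{T_s(n)}(q)$.
\end{conjecture}

For $q=s$ this is Tur\'an's theorem. Following work of Lazebnik, Pikhurko and Woldar~\cite{LPW} and of Loh, Pikhurko and Sudakov~\cite{LPS}, the conjecture was proved for $q=s+1$ by Lazebnik and Tofts~\cite{LT}, and for $(s,q)=(2,4)$ by Tofts~\cite{Tofts}. Other results restrict $n$. Lazebnik~\cite{Laz} treated $q=\Omega(n^6)$. For $n$ sufficiently large in terms of $q$, Norine~\cite{Nor} settled the case $s\mid q$, and Fuentes~\cite{Fue} the case where $s=2$ and $q$ is odd. These two proofs use an optimization problem obtained in~\cite{LPS} from the regularity lemma.

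Ma and Naves~\cite{MN} showed that the conjecture is false in general. For large $s$, they found a counterexample $q$ within distance $s$ of every integer between $20s$ and $s^2/(200\log s)$. Their main positive theorem concerns large $s$ and $q\ge100s^2/\log s$. It says that, as $n\to\infty$, an extremal graph with $e(T_s(n))+o(n^2)$ edges differs from $T_s(n)$ in $o(n^2)$ edges. They left open whether the conjecture itself holds in this range, even for large $n$.

We prove that it does, for every $n$. In fact we decide the conjecture in a range that contains the transition.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $q_0$ with the following property. Let $s\ge2$ and $q\ge\max\{q_0,\eps s^2/\log s\}$, and write $q=st+r$ with $0\le r<s$. If
\begin{equation}\label{eq:crit}
r(s-r)\log\Big(1+\frac1t\Big)\le2s\log(t+1),
\end{equation}
then for every $n$ the graph $T_s(n)$ has strictly more $q$-colorings than every other graph of the same order and size. If \eqref{eq:crit} fails, then $T_s(n)$ is not extremal for any sufficiently large $n$.
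\end{theorem}

For large $s$, let $q^*(s)$ be the largest integer $q\ge s$ that violates \eqref{eq:crit}.

\begin{corollary}\label{cor:main}
For all sufficiently large $s$, Conjecture~\ref{conj} holds for every $q>q^*(s)$ and fails for $q=q^*(s)$. Moreover,
\[
q^*(s)=\Big(\frac18+o(1)\Big)\frac{s^2}{\log s}\qquad\text{as }s\to\infty.
\]
\end{corollary}

Inequality \eqref{eq:crit} compares a gain with a loss. For large $n$, a typical coloring of $T_s(n)$ uses $t+1$ colors on $r$ parts and $t$ colors on the others. Enlarging the former parts creates colorings but removes edges. The edges can be restored by planting a complete bipartite graph inside one part, which destroys colorings. The trade is profitable exactly when \eqref{eq:crit} fails. This is a variant of the construction in~\cite{MN}, and it gives the easy half of Theorem~\ref{thm:main}. The main work is to exclude all other graphs, with no assumption on $n$.

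\subsection{Notation}

Logarithms are natural. We write $P_G=P_G(q)$ and $T=T_s(n)$, and $\vn^*=(n_1^*,\dots,n_s^*)$ is the vector of part sizes of $T$. Put
\[
N=\frac ns,\quad \tau=\frac qs,\quad L=\log t,\quad \ell=\log\Big(1+\frac1t\Big),\quad
\nu=\frac{r(s-r)}s,\quad \nu_0=\frac{2\log(t+1)}{\ell}.
\]
Then \eqref{eq:crit} reads $\nu\le\nu_0$, and $sN^2\le\sum(n_i^*)^2\le sN^2+s$. The case $n\le s$ is trivial, so we assume $N\ge1$.

The hypothesis of Theorem~\ref{thm:main} makes $t$ large and gives
\[
s=O(tL),\qquad \log q\le3L.
\]
We assume these bounds in Sections~\ref{sec:prelim}--\ref{sec:large}. There, asymptotic notation refers to $t\to\infty$ and is \emph{uniform in $s$, $r$ and $n$}. Implied constants depend only on $\eps$, as does $c>0$, whose value may change from line to line. We write $f\asymp g$ if $f/g$ lies between two positive constants. In Sections~\ref{sec:small}--\ref{sec:counter}, newly introduced symbols are local to their section.

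\subsection{Organization}

Section~\ref{sec:prelim} collects two basic tools. Section~\ref{sec:small} proves the conjecture for $N\le tL^{12}$, by symmetrization and a saddle point computation. For larger $N$ we follow the stability method of Simonovits~\cite{Sim}. Section~\ref{sec:stab} shows that a counterexample is nearly $s$-partite, and Section~\ref{sec:large} counts the colorings of such graphs. In Section~\ref{sec:counter} we give the counterexamples and deduce the results above. Section~\ref{sec:end} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetrization}

Two vertices are \emph{twins} if they have the same neighborhood. For distinct nonadjacent vertices $u,v$ of a graph $F$, let $F_{uv}$ be obtained by replacing $v$ with a twin of $u$. Call a graph parameter $\Phi$ \emph{convex} if always $2\Phi(F)\le\Phi(F_{uv})+\Phi(F_{vu})$. The number of cliques of a given order satisfies this with equality.

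The parameter $\log P_F$ is convex. Indeed, given a coloring of $F-u-v$, let $k_u$ and $k_v$ be the numbers of colors available at $u$ and $v$. Then $P_F=\sum k_uk_v$ and $P_{F_{uv}}=\sum k_u^2$, so the Cauchy--Schwarz inequality applies. We use Zykov's argument~\cite{Zyk} in the following form.

\begin{lemma}\label{lem:sym}
Let $\Phi$ be a convex parameter with a finite maximum on a finite family $\mathcal G$. Suppose that $F_{uv}\in\mathcal G$ for every maximizer $F$ and all nonadjacent $u,v$. Then some maximizer is complete multipartite.
\end{lemma}

\begin{proof}
Take a maximizer $F$ with the most pairs of twins. By convexity, every $F_{uv}$ is also a maximizer. Suppose that nonadjacent vertices $u,v$ lie in different twin classes, of sizes $a\ge a'$ respectively. Passing to $F_{uv}$ creates at least $a$ pairs of twins and destroys at most $a'-1$, a contradiction.
\end{proof}

\subsection{Colorings of the Tur\'an graph}

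Let $\mathcal A$ be the set of vectors $\va\in\mathbb Z^s$ with $\sum a_i=q$ and $|a_i-t|\le t/L$ for all $i$. Define
\[
Z(\vm)=\sum_{\va\in\mathcal A}\binom q{a_1,\dots,a_s}\prod_i a_i^{m_i},\qquad X=s\log t+r\ell.
\]
Let $Q$ be the largest multinomial coefficient in this sum. It is attained by the $\binom sr$ vectors with entries in $\{t,t+1\}$.

Suppose that $N\ge tL^{12}$. Distribute the colors among the parts of $T$ according to some $\va\in\mathcal A$, and color each part at random from its own set. Some color is unused with probability at most $qe^{-N/3t}$. This gives the first inequality below, and the second follows from the AM--GM inequality:
\begin{equation}\label{eq:PT}
P_T\ge(1-t^{-10})Z(\vn^*),\qquad Z(\vn^*)\ge\binom srQe^{NX}.
\end{equation}
Since $Q\ge s^q/(q+1)^s$ and $X\ge s\log\tau-s/t^2$, we also have
\begin{equation}\label{eq:PTcrude}
P_T\ge s^q\tau^n\exp\big(-O(L^{-10}N)\big).
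\end{equation}

\section{Tur\'an graphs with small parts}\label{sec:small}

In this section $1\le N\le tL^{12}$. Condition \eqref{eq:crit} is not needed here.

\begin{proposition}\label{prop:small}
There is a real $\lambda$ such that $\log P_K+2\lambda e(K)<\log P_T+2\lambda e(T)$ for every complete multipartite graph $K\not\cong T$ on $n$ vertices.
\end{proposition}

\begin{corollary}\label{cor:small}
If $N\le tL^{12}$ and $G\not\cong T$ has $n$ vertices and $e(T)$ edges, then $P_G<P_T$.
\end{corollary}

\begin{proof}
Let $k(F)$ count the copies of $K_{s+1}$ in $F$. For small enough $\eta>0$, the graph $T$ maximizes $\log P_F+2\lambda e(F)+\eta k(F)$ over complete multipartite graphs on $n$ vertices. By Lemma~\ref{lem:sym} it does so over all $n$-vertex graphs. Tur\'an's theorem gives $k(G)>0=k(T)$, and the claim follows.
\end{proof}

\subsection{Touchard polynomials}

Let $S(m,j)$ be the Stirling numbers of the second kind, and let
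\[
B_m(z)=\sum_jS(m,j)z^j=e^{-z}\sum_{j\ge0}\frac{j^mz^j}{j!}.
\]
If $K$ has parts of sizes $m_1,m_2,\dots$, then sorting colorings by their color classes gives
\[
P_K=q!\,[z^q]F_K(z),\qquad F_K(z)=e^z\prod_iB_{m_i}(z).
\]
Write $\partial=z\,d/dz$, so that $B_{m+1}=(z+\partial)B_m$. By a theorem of Harper~\cite{Har}, $B_m(z)=\prod_{i\le m}(z+\rho_{m,i})$ with all $\rho_{m,i}\ge0$. Define
\[
R_m=\frac{B_{m+1}}{B_m}=z+\sum_{i\le m}\frac z{z+\rho_{m,i}},\qquad
u_m=\frac{\partial R_m}{R_m}=R_{m+1}-R_m,\qquad
\gamma_{m+1}=\log\frac{R_{m+1}}{R_m}.
\]
For $z>0$ we have $z\le\partial R_m\le R_m\le z+m$ and $\partial^2R_m\le\partial R_m$. Hence $0<u_m\le1$ and $\partial u_m\le u_m-u_m^2$ there.

We need the first two differences of the sequence $f_m=\frac1m\log B_m$, $m\ge1$. They are
\begin{align}
\beta_m&=f_{m+1}-f_m=\frac{m\log R_m-\log B_m}{m(m+1)}=\frac{\sum_{j\le m}j\gamma_j}{m(m+1)},\label{eq:beta}\\
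\kappa_m&=\beta_m-\beta_{m+1}=\frac{2\beta_m-\gamma_{m+1}}{m+2}=\frac{2\sum_{j\le m}j(\gamma_j-\gamma_{m+1})}{m(m+1)(m+2)}.\label{eq:kappa}
\end{align}

Let $M=\lfloor N\rfloor$. The function $\partial\log F_T=z+\sum_i(R_{n_i^*}-z)$ increases from $s$ to $\infty$ on $z>0$. Let $x$ be the point where it equals $q$. Then $x\le q$ and $x+M\ge R_M(x)\ge t-1$.

Observe that $R_m(x)$ and $\partial R_m(x)$ are the mean and the variance of the distribution with weights $j^mx^j/j!$. If $x\le e^{-2M/t}$, then for $m=M$ successive weights have ratio at most $1/2$ once $j\ge t/2$. This would give $R_M(x)\le t/2+O(1)$. Therefore $x\ge\exp(-2L^{12})$.

By \emph{the disc} we mean the set of points $z=xe^\zeta$ with $\zeta$ complex and $|\zeta|$ at most a small absolute constant. We shrink it when applying Cauchy's estimates. In the disc, each summand of $R_m$ and of $\partial R_m$ equals $1+O(\zeta)$ times its value at $x$. The same therefore holds for $R_m$, $u_m$, $\gamma_m$ and $\beta_m$, uniformly in $m$. These four quantities are positive at $x$.

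\begin{lemma}\label{lem:touchard}
Let $1\le m\le n$ and $x+m\ge\sqrt t$. In the disc, $\beta_m=O((x+m)^{-1})$ and $\kappa_m=O((x+m)^{-2})$. At the point $x$,
\[
\kappa_m\ge\frac c{(x+m)^2},\qquad -\partial\beta_m\ge\frac{t^{-o(1)}}{x+m},\qquad \partial R_m\ge t^{-o(1)}(x+m).
\]
\end{lemma}

\begin{proof}
First let $m\le x/2$, so that $x$ is large. For $0\le j\le m$ we have $|R_j|\asymp x$ in the disc, and $u_j(x)\ge2/3$. Use $\gamma_{j+1}=\log(1+u_j/R_j)$, $R_{j+1}=R_j+u_j$ and $u_{j+1}=u_j+\partial\gamma_{j+1}$. In the disc these give
\[
\partial\gamma_{j+1}=\frac{\partial u_j-u_j^2}{R_j}+O(x^{-2}),\qquad
\gamma_{j+2}-\gamma_{j+1}=\frac{\partial u_j-2u_j^2}{R_j^2}+O(x^{-3}).
\]
Both numerators are bounded in the disc, and at $x$ they are at most $u_j-2u_j^2\le-2/9$. The claims now follow from the sums in \eqref{eq:beta} and \eqref{eq:kappa}, together with $\partial R_m(x)\ge x$.

Now let $m>x/2$, so that $m\ge\sqrt t/3$. Define $w>0$ by $we^w=m/x$, and put $y=xe^w=m/w$. Then $1/3\le w\le L^{13}$. By Stirling's formula, for $|j-y|\le y^{0.55}$,
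\[
\frac{j^mx^j}{j!}=\frac{y^me^{y-m}}{\sqrt{2\pi y}}\exp\Big(-\frac{(1+w)(j-y)^2}{2y}+O(m^{-1/3})\Big).
\]
The weights are log-concave, so the other values of $j$ contribute less than any power of $1/m$, in relative terms, to the first moments. Thus at the point $x$,
\[
R_m=(1+O(m^{-1/3}))\,y,\qquad \partial R_m=(1+O(m^{-1/3}))\frac y{1+w},
\]
and $\log B_m=m\log y-m+y-x+O(\log m)$. Up to additive errors $O(m^{2/3})$, the quantities $m(m+1)\beta_m$ and $m(m+1)\gamma_{m+1}$ therefore equal
\[
y(w-1+e^{-w})\qquad\text{and}\qquad\frac{yw^2}{1+w}.
\]
So $\beta_m$ and $\gamma_{m+1}$ are $O(1/m)$ at $x$, and hence in the disc. This proves the upper bounds. As $w-1+e^{-w}\ge w^2/(2+w)$, we also get $2\beta_m-\gamma_{m+1}\ge c/m$ at $x$. Finally,
\[
-m(m+1)\partial\beta_m=R_m-x-mu_m=y\Big(\frac1{1+w}-e^{-w}\Big)+O(m^{2/3})\ge\frac{cm}{w^2}.\qedhere
\]
\end{proof}

Let $d_m=f_M+(m-M)\beta_M-f_m$. This vanishes for $m=M$ and for $m=M+1$.

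\begin{lemma}\label{lem:chord}
For every other $m$ with $1\le m\le n$, we have $d_m(x)\ge q^{-3}$, and $d_m=O(d_m(x))$ in the disc.
\end{lemma}

\begin{proof}
The function $d_m$ is a nonempty sum, with repetitions, of functions $\kappa_j$ with $j$ between $m$ and $M$. If $x+m\ge\sqrt t$, the claim follows from Lemma~\ref{lem:touchard}. Otherwise $M\ge t/2$. Put $m_0=\lceil\sqrt t\,\rceil$ and write
\[
d_m=d_{m_0}+\sum_{m\le j<m_0}\beta_j-(m_0-m)\beta_M.
\]
The last term is $o(1)$, while $d_{m_0}(x)=\sum_{m_0\le j<M}(j-m_0+1)\kappa_j(x)\ge c$. Since $\beta_j(x)>0$ and $\beta_j=O(\beta_j(x))$ in the disc, the claim follows again.
\end{proof}

\subsection{Extracting the coefficient}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Write $\beta=\beta_M$. Let $K$ have parts of sizes $m_i$, and put
\[
\Delta=\sum m_i^2-\sum(n_i^*)^2=2(e(T)-e(K)),\qquad H(z)=\sum m_id_{m_i}(z).
\]
Then $F_K=F_Te^{\Delta\beta-H}$ in the disc. By Lemma~\ref{lem:chord}, $H(xe^\zeta)=(1+O(\zeta))h$, where $h=H(x)\ge0$.

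Let $V_K=\partial^2\log F_K(x)$ and $V=V_T$. Lemma~\ref{lem:touchard} gives $t^{1-o(1)}\le\partial R_M(x)\le V\le q$. The ratio $F_K(xe^{i\theta})/F_K(x)$ is the characteristic function of a sum of independent Poisson and Bernoulli variables, of total variance $V_K$. Its modulus is therefore at most $e^{-cV_K\theta^2}$ for $|\theta|\le\pi$. Also $\partial^3\log F_T=O(V)$ in the disc. So for $|\theta|\le\theta_0:=V^{-2/5}$,
\begin{equation}\label{eq:chi}
\chi(\theta):=e^{-iq\theta}\frac{F_T(xe^{i\theta})}{F_T(x)}=e^{-V\theta^2/2}\big(1+O(V^{-1/5})\big).
\end{equation}
In particular, Cauchy's formula gives $[z^q]F_T\asymp V^{-1/2}x^{-q}F_T(x)$.

Write $\langle g\rangle=\int g\chi\big/\int\chi$, with both integrals over $[-\theta_0,\theta_0]$. We choose
\[
\lambda=\langle\beta(xe^{i\theta})\rangle.
\]
This number is real and independent of $K$. By \eqref{eq:chi}, $\langle\theta\rangle=O(V^{-7/10})$. By Lemma~\ref{lem:touchard}, $|\partial^2\beta|\le t^{o(1)}|\partial\beta(x)|$ in the disc. Put $\delta=\Delta\,\partial\beta(x)$. Taylor expansion now gives, for $|\zeta|\le\theta_0$,
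\begin{equation}\label{eq:U}
U:=\Delta\big(\beta(xe^\zeta)-\lambda\big)-H(xe^\zeta)=\delta\zeta-h+O\big(|\delta|V^{-2/3}+h\theta_0\big).
\end{equation}
Let $S=h+\delta^2/2V$. If all $m_i\in\{M,M+1\}$ and $\Delta=0$, then $K\cong T$. So the two lemmas give $S\ge q^{-4}$. We must show that $e^{-\lambda\Delta}P_K/P_T<1$.

Suppose first that $S\ge L^2$. The coefficients of $F_K$ are nonnegative, so for real $\zeta$ with $|\zeta|\le\theta_0$,
\[
e^{-\lambda\Delta}P_K/P_T=O\big(\sqrt V\,e^{V\zeta^2+U}\big).
\]
If $|\delta|\ge L\sqrt V$, take $\zeta=-\operatorname{sgn}(\delta)L/(2\sqrt V)$. Otherwise $h\ge L^2/2$, and we take $\zeta=0$. In both cases the exponent is at most $-L^2/6$, which suffices.

Now suppose that $S<L^2$. Then $V_K=V+O(t^{o(1)}|\delta|+h)\sim V$. The arc $|\theta|>\theta_0$ is thus negligible in Cauchy's formula for both $K$ and $T$, and with $\zeta=i\theta$ we obtain
\[
e^{-\lambda\Delta}P_K/P_T=\langle e^U\rangle+O(q^{-10}).
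\]
Write $e^U=1+U+\varphi(U)$. By the choice of $\lambda$, we have $\langle U\rangle=-h+O(h\theta_0)$. Let $U_0=i\delta\theta-h$. By \eqref{eq:U}, $U-U_0=O(\sqrt S\,V^{-1/6})$. Since $\operatorname{Re}U_0\le0$,
\[
\varphi(U_0)=O(|U_0|^2),\qquad \varphi(U)-\varphi(U_0)=O\big(|U-U_0|\,(|U_0|+|U-U_0|)\big).
\]
If $\theta$ is a centered Gaussian of variance $1/V$, then $|U_0|^2$ has mean $O(L^2S)$, and $\varphi(U_0)$ has mean $e^{-S}-1+h$. Together with \eqref{eq:chi}, these estimates give
\[
\langle e^U\rangle=e^{-S}+O(SV^{-1/7}).
\]
As $1-e^{-S}\ge S/(2L^2)$ and $S\ge q^{-4}$, the ratio is less than $1$.
\end{proof}

\section{Stability}\label{sec:stab}

\begin{proposition}\label{prop:stab}
Let $N\ge tL^{12}$, and let $G$ have $n$ vertices, $e(T)$ edges and $P_G\ge P_T$. Then $V(G)$ has a partition into $s$ parts with $O(L^{-8}N^2)$ edges inside the parts.
\end{proposition}

For a graph $F$ on $n'\le n$ vertices, let $\bar\Gamma(v)$ be the set of non-neighbors of $v$, including $v$ itself, and let $\bar d(v)=|\bar\Gamma(v)|$. Put $\sigma=\tau/N=O(L^{-12})$ and
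\[
\Psi(F)=\log P_F-q\log s-n'\log\tau-(1-\sigma)\Big(n-2n'+\frac1N\sum_v\bar d(v)\Big).
\]
This parameter is convex, and \eqref{eq:PTcrude} gives $\Psi(G)\ge-O(L^{-10}N)$. We first bound $\Psi$ on complete multipartite graphs. The estimate is a quantitative form of the continuous relaxation used in~\cite{Nor,MN}.

\begin{lemma}\label{lem:multi}
If $F$ is complete multipartite, then $\Psi(F)\le2s\log q-\frac14\sum_v\big(\sqrt{\bar d(v)/N}-1\big)^2$.
\end{lemma}

\begin{proof}
We may assume that $F$ has $k$ parts with $1\le k\le q$, of sizes $Nw_1,\dots,Nw_k$. Then
\[
P_F\le\sum\binom q{a_1,\dots,a_k}\prod_ia_i^{Nw_i},
\]
where the sum is over the at most $q^k$ vectors of positive integers with sum $q$. Write $a_i=\tau u_i$, so that $\sum u_i=s$. The multinomial coefficient is at most $s^q\prod u_i^{-a_i}$. For the largest term we obtain
\[
\Psi(F)\le k\log q+N\sum_i\big(\sigma(w_i-u_i)\log u_i-(1-\sigma)\phi(u_i,w_i)\big),
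\]
where
\[
\phi(u,w)=u-2w+w^2-w\log u\ge(\sqrt u-\sqrt w)^2+w(\sqrt w-1)^2.
\]
The last inequality follows by applying $\log z\le2\sqrt z-2$ to $u/w$ and to $w$.

If $u,w\in[1/2,2]$, then $\phi\ge c((u-w)^2+(u-1)^2)$. Otherwise $\phi\ge c(u+w)$. Since $|\log u_i|=O(L)$, in both cases $(w_i-u_i)\log u_i=O(L\phi(u_i,w_i))$. Hence $\Psi(F)\le k\log q-\frac N2\sum\phi(u_i,w_i)$. At most $2s$ indices have $u_i\ge1/2$. For all other indices, $N\phi(u_i,w_i)/4\ge cN/\tau\ge\log q$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Lemmas~\ref{lem:sym} and~\ref{lem:multi} give $\Psi(F)\le2s\log q=O(L^{-10}N)$ for all $F$. Since $P_F\le qP_{F-v}$,
\begin{equation}\label{eq:delete}
\Psi(F-v)\ge\Psi(F)+\bar d(v)/N\qquad\text{if }\bar d(v)\ge10LN.
\end{equation}
Delete such vertices from $G$ one at a time, for as long as possible, and call the result $G'$. By \eqref{eq:delete}, we have removed $O(L^{-10}N)$ vertices and $O(L^{-10}N^2)$ non-edges, and $\Psi(G')\ge\Psi(G)$.

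Let $\Theta_0(F)$ count the ordered triples $(u,v,w)$ in which $uw$ is an edge and $v$ is adjacent to neither $u$ nor $w$. Put
\[
\Theta(F)=\Theta_0(F)+2\sum_v(\bar d(v)-N)^2.
\]
By inclusion--exclusion, as in Goodman's formula~\cite{Good}, the number $k_3$ of triangles satisfies
\[
6k_3=n'^3-3n'\sum\bar d(v)+2\sum\bar d(v)^2+\Theta_0.
\]
For fixed $n'$, then, $\Theta$ is an affine function of the numbers of edges and triangles. So $\Phi=\Psi+\Theta/(LN)^2$ is convex.

Maximize $\Phi$ over the graphs on at most $n$ vertices with all $\bar d(v)\le11LN$. In this family, deleting a vertex changes $\Theta/(LN)^2$ by $O(1)$. By \eqref{eq:delete}, every maximizer has all $\bar d(v)<10LN$. Hence Lemma~\ref{lem:sym} applies, and some maximizer is complete multipartite. It has $\Theta_0=0$, so Lemma~\ref{lem:multi} gives $\Phi\le2s\log q$ on the whole family. We conclude that $\Theta(G')=O(\eta N^3)$, where $\eta=L^{-8}$.

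We now cluster the vertices by min-wise hashing~\cite{Bro}. Order $V(G')$ at random, and put two vertices in the same class if their sets $\bar\Gamma$ have the same first element. Call a pair \emph{wrong} if it is an edge inside a class or a non-edge between classes.

If $uv$ is wrong, then the first element of $\bar\Gamma(u)\cup\bar\Gamma(v)$ forms, with $u$ and $v$, a triple spanning exactly one edge. Only $O(\eta N)$ vertices have $\bar d(v)<N/2$. The expected number of wrong pairs is therefore $O(\Theta_0(G')/N+\eta^2N^2)=O(\eta N^2)$. Fix an order that achieves this bound, and add the deleted vertices as singleton classes.

For $v\in V(G')$, the size of its class $C(v)$ differs from $\bar d(v)$ by at most the number of wrong pairs at $v$. Hence
\[
\sum_{v\in V(G)}\min\{(|C(v)|-N)^2,N^2\}=O(\eta N^3).
\]
Let $n_1,\dots,n_k$ be the class sizes that lie in $[N/2,3N/2]$. It follows that $\sum n_i=sN-O(\eta N)$ and $\sum(n_i-N)^2=O(\eta N^2)$. Since $e(G)=e(T)$, counting non-edges gives $\sum n_i^2=sN^2+O(\eta N^2)$. Expanding the square now shows that $k-s=O(\eta)$, so $k=s$. Moving all remaining vertices into the first of these classes gives the partition.
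\end{proof}

\section{Tur\'an graphs with large parts}\label{sec:large}

\begin{proposition}\label{prop:large}
Let $N\ge tL^{12}$ and $\nu\le\nu_0$. If $G\not\cong T$ has $n$ vertices and $e(T)$ edges, then $P_G<P_T$.
\end{proposition}

The proof has five steps. Step~1 estimates the loss caused by edges inside the parts and the gain from unequal parts. Step~2 sorts the colorings into types, and Step~3 discards the irregular types. In Step~4 we show that the loss exceeds the gain unless the parameters resemble those of a planted complete bipartite graph. Step~5 treats that case, and is the only place where $\nu\le\nu_0$ is used.

\subsection{Step 1: two counting lemmas}

Let $p_F=P_F(a)/a^{|V(F)|}$ be the probability that a random $a$-coloring of $F$ is proper. Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} proved that every graph $F$, with degrees $d_u$, satisfies
\begin{equation}\label{eq:SSSZ}
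p_F\le\prod_{uv\in E(F)}\big(p_{K_{d_u,d_v}}\big)^{1/(d_ud_v)}.
\end{equation}

\begin{lemma}\label{lem:loss}
Let $a\ge2$. If $F$ has $b\ge1$ edges and maximum degree at most $\Delta$, where $\Delta\ge\max\{4a\log a,2\sqrt b\}$, then
\[
\log p_F\le-\frac b{2\Delta}\log\frac\Delta{2\sqrt b}.
\]
\end{lemma}

\begin{proof}
Let $d\le d'\le\Delta$, and let $J$ be the number of colors used on $d$ randomly colored vertices. Then $p_{K_{d,d'}}=\mathbb E(1-J/a)^{d'}\le(\mathbb E(1-J/a)^\Delta)^{d'/\Delta}$, and
\[
\mathbb E(1-J/a)^\Delta\le\sum_{j\ge1}a^j(j/a)^de^{-j\Delta/a}\le\max_{u>0}u^de^{-u\Delta/2}\le(d/\Delta)^d.
\]
So an edge whose smaller end-degree is $d$ contributes at most $(d/\Delta)^{1/\Delta}$ to \eqref{eq:SSSZ}. At most $\sqrt b$ vertices have degree above $2\sqrt b$, so at least $b/2$ edges have $d\le2\sqrt b$.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $\vm\in\mathbb Z^s$ have sum $n$ and entries in $[N/2,2N]$. Put $D=\frac12(\sum m_i^2-\sum(n_i^*)^2)$. Then
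\[
Z(\vm)\le Z(\vn^*)\exp\Big(O\big(\min\{D/t^2,\sqrt{DL/t}\}+D/N\big)\Big).
\]
\end{lemma}

\begin{proof}
Suppose that $m_1$ is a largest entry, $m_2$ is a smallest, and $h=m_1-m_2\ge2$. Choose $\va\in\mathcal A$ with probability proportional to its term in $Z(\vm)$, and let $Y=\log(a_1/a_2)$. By Jensen's inequality, moving one unit from $m_1$ to $m_2$ lowers $\log Z$ by at most $\mathbb EY$. Exchanging $a_1$ and $a_2$ multiplies a term by $e^{-hY}$. With $\pi_k=\mathbb P(a_1-a_2=k)$, this gives
\[
\mathbb EY=\mathbb E\big[Y(1-e^{-hY});\,Y>0\big]=O\Big(\sum_{k\ge1}\pi_k\min\{k/t,\,hk^2/t^2\}\Big).
\]
If $a_1-a_2=k\ge2$, then replacing $(a_1,a_2)$ by $(a_1-1,a_2+1)$ multiplies the term by
\[
\frac{a_1}{a_2+1}\Big(1+\frac{k-1}{a_1a_2}\Big)^{m_2}\Big(1-\frac1{a_1}\Big)^h\ge1+\frac{cNk}{t^2}-\frac{2h}t.
\]
Thus $\pi_{k-2}-\pi_k\ge(cNk/t^2-2h/t)\pi_k$. Multiply by $k$ and sum over $k\ge2$. For $\mu=t^{-2}\sum_{k\ge2}k^2\pi_k$ we get $cN\mu\le3+2h\sqrt\mu$, so $\mu=O(1/N+h^2/N^2)$. Hence $\min\{\sqrt\mu,h\mu\}=O(h/N)$, and
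\[
\mathbb EY=O\big(\min\{1/t,h/t^2\}+h/N\big).
\]

Repeat this move until the vector is balanced. Each move lowers $D$ by $h-1\ge h/2$, so the values of $h$ sum to at most $2D$. At every stage $D\le sh^2$, so each move lowers $\sqrt D$ by at least $1/(4\sqrt s)$. There are therefore at most $4\sqrt{sD}$ moves. Summing over them and using $s=O(tL)$ proves the lemma.
\end{proof}

\subsection{Step 2: types of colorings}

Suppose that $G$ contradicts Proposition~\ref{prop:large}. Choose a partition $V_1,\dots,V_s$ with the least number $b$ of \emph{inner} edges, that is, edges inside the parts. Tur\'an's theorem and Proposition~\ref{prop:stab} give $1\le b=O(L^{-8}N^2)$. By minimality, each vertex has at least as many neighbors in every part as in its own.

Let $n_i=|V_i|$ and $D=\frac12(\sum n_i^2-\sum(n_i^*)^2)$. A \emph{missing pair} is a non-edge between different parts. There are $b-D$ of these, so $D\le b$. Since $2D=\sum(n_i-\lfloor N\rfloor)(n_i-\lfloor N\rfloor-1)$, we have $n_i=N+O(\sqrt b)$. Put
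\[
\cM=\min\{D/t^2,\sqrt{DL/t}\}+b/N.
\]
By Lemma~\ref{lem:gain} and \eqref{eq:PT},
\begin{equation}\label{eq:Zn}
Z(\vn)\le(1+t^{-9})e^{O(\cM)}P_T.
\end{equation}

We use the parameters
\[
\Delta=L^{-1/4}\min\big\{N,\sqrt{(b+t^3)tL}\big\},\qquad \rho=\frac\Delta{2\sqrt b},\qquad \theta=\frac{\log\rho}{4\Delta}.
\]
They satisfy $tL^{11}\le\Delta=o(N)$ and $\rho\ge L^3$. In particular $\log(bq)=o(\Delta/t)$. Clearly $\theta\ge L^{1/4}/4N$. Also $\theta$ decreases as $\Delta$ increases, so a second lower bound follows by using the second term of the minimum. Together these give
\begin{equation}\label{eq:theta}
\theta b\ge cL^{1/4}\big(\min\{b/t^2,\sqrt{bL/t}\}+b/N\big).
\end{equation}

Let $A$ be the set of vertices of inner degree above $\Delta$, and put $x=|A|$. Let $y$ be the largest inner degree in $A$, with $y=0$ if $A$ is empty. Let $\bar b$ count the missing pairs in $G-A$, and let $B$ be the set of vertices lying in more than $N/10$ of these pairs. Then
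\[
x\le2b/\Delta,\qquad |B|\le20\bar b/N,\qquad |A\cup B|=O(L^{-3}\sqrt b).
\]
The \emph{core} $C$ is the union of the sets $C_i=V_i\setminus(A\cup B)$. Let $b_0$ be the number of inner edges in the core.

For a vertex $v$, let $I(v)$ be the set of indices $i$ such that $v$ has at most $\Delta$ neighbors in $V_i$. This set is empty for $v\in A$ and equals $\{i\}$ for $v\in C_i$. For $v\in B$ it contains the index of the part of $v$, and each further element accounts for at least $N/2$ missing pairs at $v$ in $G-A$. Hence
\begin{equation}\label{eq:B}
\sum_{v\in B}|I(v)|=O(\bar b/N).
\end{equation}

Consider a proper coloring. A color is \emph{ordinary} if some index lies in $I(v)$ for all vertices $v$ of that color. The least such index is its \emph{home}. All other colors are \emph{special}; these include every color used on $A$. To each special color $\alpha$ we assign a home, and a set $U_\alpha\subseteq C$ that contains all core vertices of color $\alpha$, as follows.
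\begin{enumerate}
\item[(a)] If $\alpha$ is not used on the core, its home is $1$ and $U_\alpha=\emptyset$.
\item[(b)] If $\alpha$ is used on two core vertices in different parts, fix two such vertices. The home is $1$, and $U_\alpha$ consists of the core vertices adjacent to neither of them. Then $|U_\alpha|\le N/5$.
\item[(c)] Otherwise $\alpha$ appears on exactly one set $C_i$, and its home is $i$. Take a vertex $v$ of color $\alpha$ with the most neighbors in $V_i$. It has more than $\Delta$ neighbors there, and so lies in $A\cup B$. Let $U_\alpha$ be the set of its non-neighbors in $C_i$.
\end{enumerate}
The \emph{damage} of a special color with home $i$ is $\delta_\alpha=|C_i|-|U_\alpha|$. In each case $\delta_\alpha\ge\Delta/2$, and $\delta_\alpha$ is at least half the inner degree of any vertex of $A$ that has color $\alpha$.

The \emph{type} of a coloring records the homes of all colors, which colors are special, and the sets $U_\alpha$. For a given type, let $a_i$ be the number of colors with home $i$, let $j$ be the number of special colors, and let $\delta=\sum\delta_\alpha$. Then $\delta\ge\max\{j\Delta,y\}/2$. Given its home, each $U_\alpha$ has at most $3b$ possibilities. So for any fixed assignment of homes,
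\begin{equation}\label{eq:types}
\sum_{\text{types}}e^{-\delta/4t}\le\sum_{j\ge0}(3bq)^je^{-j\Delta/8t}\le1+t^{-10}.
\end{equation}
A type allows a vertex $v\in C_i$ the ordinary colors with home $i$ and the special colors with $v\in U_\alpha$. Let $k_v$ be the number of colors allowed at $v$.

\subsection{Step 3: discarding irregular types}

Call a type \emph{regular} if $\va\in\mathcal A$ and $j\le t/\rho$.

\begin{lemma}\label{lem:irregular}
At most $t^{-9}P_T$ colorings have irregular type.
\end{lemma}

\begin{proof}
Each type has at most $q^{|A\cup B|}\prod_{v\in C}k_v$ colorings. For $v\in C_i$, put $\tau_v=\tau|C_i|/N$ and $\xi_v=k_v/\tau_v$. An ordinary color contributes $N/\tau$ to $\sum\xi_v$, and a special color at most $N/\tau-\delta_\alpha/2t$. Thus $\sum\xi_v\le n-\delta/2t$. Also
\[
\sum_{v\in C}\log(\tau_v/\tau)\le\sum_i|C_i|\big(|C_i|/N-1\big)\le(2D+s)/N+|A\cup B|.
\]
Using $\xi\le\exp(\xi-1-(\sqrt\xi-1)^2)$, we see that the type has at most
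\[
\tau^n\exp\Big(O(L^{-6}N)-\frac\delta{2t}-\sum_{v\in C}(\sqrt{\xi_v}-1)^2\Big)
\]
colorings.

Suppose that $|a_i-t|>t/L$ for some $i$. By (a)--(c), $\sum_{v\in C_i}|k_v-a_i|\le2\delta$. So either $\delta\ge tN/L^2$, or most $v\in C_i$ have $|\xi_v-1|\ge1/(3L)$. In both cases $\delta/4t+\sum(\sqrt{\xi_v}-1)^2\ge cN/L^2$. There are $s^q$ assignments of homes. By \eqref{eq:types} and \eqref{eq:PTcrude}, the types with $\va\notin\mathcal A$ contribute at most $e^{-cN/L^2}P_T$.

If $\va\in\mathcal A$, the inequality $k_v\le a_i\exp((k_v-a_i)/a_i)$ for $v\in C_i$ gives
\begin{equation}\label{eq:kv}
\prod_{v\in C}k_v\le e^{-\delta/2t}\prod_ia_i^{|C_i|}.
\end{equation}
If moreover $j>t/\rho$, then $\delta/4t\ge\frac18\max\{\sqrt b,L^{11}\}$. Both $|A\cup B|\log q$ and $\cM$ are $o(\sqrt b)$. By \eqref{eq:types} and \eqref{eq:Zn}, these types contribute at most $e^{-cL^{11}}P_T$.
\end{proof}

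\begin{lemma}\label{lem:regular}
With the convention $0^0=1$, the number of colorings of a regular type is at most
\[
j^x\,e^{O(\bar b/N)-\theta b_0}\prod_ia_i^{|B\cap V_i|}\prod_{v\in C}k_v.
\]
\end{lemma}

\begin{proof}
A vertex of $A$ has at most $j$ choices, and a vertex $v\in B$ has at most $2t|I(v)|$. By \eqref{eq:B}, it remains to show that the core has at most $e^{-\theta b_0}\prod k_v$ allowed proper colorings.

For $v\in C$, let $d_v\le\Delta$ be its inner degree in the core, and let $j_v\le j$ be the number of special colors allowed at $v$. If $R$ is the set of core vertices receiving special colors, then $C\setminus R$ has at least $b_0-\sum_{v\in R}d_v$ inner edges. Apply Lemma~\ref{lem:loss} to each $G[C_i\setminus R]$ with the ordinary colors of home $i$, and sum over $R$. This gives the bound
\[
e^{-2\theta b_0}\prod_{v\in C}\big(k_v-j_v+j_ve^{2\theta d_v}\big).
\]
Here $e^{2\theta d_v}-1\le2\theta d_v\sqrt\rho$ and $j_v\le t/\rho$, while $k_v\sim t$. Each factor is therefore at most $k_ve^{\theta d_v/2}$, and $\sum d_v=2b_0$.
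\end{proof}

\subsection{Step 4: locating the critical case}

\begin{lemma}\label{lem:critical}
We have $b_0=o(b)$ and
\[
x\ge ct,\qquad D\asymp b\asymp x^2tL,\qquad N\ge cxtL,\qquad \Delta\asymp xtL^{3/4},\qquad \theta\ge\ell/x.
\]
\end{lemma}

\begin{proof}
Define the \emph{loss} of a regular type as
\[
\cL=\theta b_0+x\log\frac t{2j}+\frac\delta{4t},
\]
where the middle term is zero if $x=0$. By Lemma~\ref{lem:regular} and \eqref{eq:kv}, the type has at most $e^{O(b/N)-\cL-\delta/4t}\prod a_i^{n_i}$ colorings. Sum this using \eqref{eq:types} and \eqref{eq:Zn}. Since $P_G\ge P_T$, Lemma~\ref{lem:irregular} shows that some regular type has $\cL=O(\cM+t^{-9})$. Fix this type.

By \eqref{eq:theta}, $b_0=o(b)$. As $b\le xy+\Delta|B|+b_0$ and $\Delta|B|=o(b)$, we get $xy\ge b/2$. In particular $j\ge1$, so $\cL\ge1$ and $\cL=O(\cM)$. Since $y\le2N$, we have $\cL\ge(b/4N)\log(\rho/2)$. Thus $b/N=o(\cM)$, and
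\begin{equation}\label{eq:Lupper}
\cL=O\big(\min\{D/t^2,\sqrt{DL/t}\}\big).
\end{equation}
Now $\cL\ge j\Delta/8t$ and $\Delta\ge\sqrt b$ give $j=O(\sqrt{tL})$. Consequently
\[
\cL\ge c(xL+y/t)\ge c\sqrt{bL/t}.
\]
Comparison with \eqref{eq:Lupper} shows that $D\asymp b\ge ct^3L$. Since $xy\ge b/2$, it also shows that $xL\asymp y/t\asymp\sqrt{bL/t}$. The remaining claims follow from $y\le2N$, the definition of $\Delta$, and \eqref{eq:theta}.
\end{proof}

The ratio $y/x\asymp tL$ agrees with that of the extremal sparse graphs of Loh, Pikhurko and Sudakov~\cite{LPS}.

\subsection{Step 5: the critical case}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Choose $w\in A$ with the fewest non-neighbors in the core. Let $W$ be the set of these non-neighbors, and put $u=|W|$, $u_i=|W\cap C_i|$ and $m_i=|V_i\setminus A|$.

The graph $G$ has $\sum(n_i^*)^2$ ordered nonadjacent pairs, counting pairs of equal vertices. Sort them by how many of their entries lie in $A$. Since $2\Delta|B|\le\bar b$, we obtain
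\begin{equation}\label{eq:edges}
\sum m_i^2+2xu+x^2\le\sum(n_i^*)^2+E,\qquad\text{where } E=2b_0-\bar b+2e(A).
\end{equation}
Here $E\le o(b)$ and $\sum m_i^2\ge\sum(n_i^*)^2+2D-2xN-o(b)$. As $D\asymp b$, it follows that
\begin{equation}\label{eq:room}
N-u\ge cb/x\ge cxtL.
\end{equation}

We now recount the colorings of regular type, treating the color $\alpha_0$ of $w$ separately. This color is special, and in the core it can appear only on $W$. Replace $U_{\alpha_0}$ by $W$, and from now on omit $\alpha_0$ from the numbers $a_i$. Then $\sum a_i=q-1$, and the proof of Lemma~\ref{lem:regular} is unchanged. Applying the argument for \eqref{eq:kv} to the other special colors gives
\[
\prod_{v\in C}k_v\le e^{-(j-1)\Delta/4t}\prod_ia_i^{|C_i|}(1+1/a_i)^{u_i}.
\]
Fix $\alpha_0$ and the homes of the other colors. Summing over the remaining data produces the factor $\sum_jj^x(3bq)^{j-1}e^{-(j-1)\Delta/4t}$. Since $x=o(\Delta/t)$, this is at most $2$. If $e(A)>0$, then necessarily $j\ge2$, and it is at most $e^{-x}$. In both cases it is at most $2e^{-\ell e(A)/x}$.

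By Lemma~\ref{lem:critical}, $\theta\ge\ell/x$ and $1/N=o(\ell/x)$. Each $\va$ arises from at most $qQ$ choices of $\alpha_0$ and homes. So the number of colorings of regular type is at most $2qQ\sum_{\va}e^{\Lambda(\va)}$, where
\[
\Lambda(\va)=\sum m_i\log a_i+\sum u_i\log(1+1/a_i)-\frac{\ell E}{2x}.
\]
The sum is over integer vectors with $\sum a_i=q-1$ and $|a_i-t|\le t/L+1$.

\medskip\noindent\emph{Bounding one term.}
Let $\psi(a)=\log t+\ell(a-t)-\log a$. This is nonnegative on the positive integers, and $\psi(a)\asymp(a-t)(a-t-1)/t^2$ in our range. Put $\Sigma=\sum\psi(a_i)$. Then
\[
\sum\log a_i=X-\ell-\Sigma,\qquad \log(1+1/a_i)=\ell+\psi(a_i)-\psi(a_i+1)\le\ell+\Sigma.
\]
Define $z_i=m_i-(N-x/s)$ and $g_i=\log a_i-(X-\ell)/s$. We have $\sum z_i=0$, and \eqref{eq:edges} gives
\[
E\ge\|\vz\|^2-2x(N-u)+x^2(1+1/s)-s.
\]
As a function of $a_i$, the square $g_i^2$ has second derivative $O(t^{-2})$. So it differs by $O(\psi(a_i))$ from its chord through $t$ and $t+1$. Summing the values of the chord yields
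\[
\|\vg\|^2=\ell^2\nu'+O(\Sigma),\qquad \nu'=\frac{(r-1)(s-r+1)}s=\nu-1+\frac{2r-1}s.
\]
We also use the two identities
\[
\vz\cdot\vg-\frac\ell{2x}\|\vz\|^2=\frac x{2\ell}\Big(\|\vg\|^2-\Big\|\vg-\frac\ell x\vz\Big\|^2\Big),\qquad
\frac{X-\ell}s+\frac\ell2\Big(1+\frac1s-\nu'\Big)=\frac\ell2(\nu_0-\nu).
\]
Substituting all of this into $\Lambda$ gives
\[
\Lambda(\va)\le NX-\frac{x\ell}2(\nu_0-\nu)-\big(N-u-O(xt)\big)\Sigma-\frac x{2\ell}\Big\|\vg-\frac\ell x\vz\Big\|^2+\frac{\ell s}{2x}.
\]
Now apply \eqref{eq:room}, $x\ge ct$ and $\nu\le\nu_0$. We obtain
\begin{equation}\label{eq:term}
e^{\Lambda(\va)}\le2e^{NX-c(\nu_0-\nu)}\prod_i\omega_i(a_i),
\end{equation}
where, for some real numbers $\zeta_i$ independent of $\va$,
\[
\omega_i(a)=\exp\Big(-cL(a-t)(a-t-1)-c\big(\ell^{-1}\log(a/t)-\zeta_i\big)^2\Big).
\]

\medskip\noindent\emph{Summing the terms.}
Let $p$ be the point of $[1/L,1-1/L]$ nearest to $r/s$. Then $sp(1-p)\ge\nu$ and $\binom srp^r(1-p)^{s-r}\ge e^{-o(s)}/(s+1)$. Both $\omega_i(t)$ and $\omega_i(t+1)$ are at most $1$, and one of them is at most $1-c$. For every other integer $a$ we have $\omega_i(a)\le t^{-c|a-t|}$. Therefore
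\[
\sum_ap^{a-t}(1-p)^{t+1-a}\omega_i(a)\le1-cp(1-p)+o(1).
\]
Multiply over $i$, and keep only the terms with $\sum a_i=q-1$. Since $s=O(tL)$, this gives
\[
\sum_{\va}\prod_i\omega_i(a_i)\le\frac{e^{-c\nu+o(s)}}{p^{r-1}(1-p)^{s-r+1}}\le\binom sre^{-c\nu+o(tL)}.
\]
By \eqref{eq:term} and \eqref{eq:PT}, at most $e^{-c\nu_0+o(tL)}P_T$ colorings have regular type. Since $\nu_0\sim2tL$, this and Lemma~\ref{lem:irregular} contradict $P_G\ge P_T$.
\end{proof}

\section{Counterexamples and the threshold}\label{sec:counter}

The following variant of the construction of Ma and Naves works for all $q\ge s\ge2$. In its proof, $s$ and $q$ are fixed and $n\to\infty$.

\begin{proposition}\label{prop:counter}
If $\nu>\nu_0$, then for all large $n$ some $n$-vertex graph with $e(T)$ edges has more $q$-colorings than $T$.
\end{proposition}

\begin{proof}
Choose $\gamma$ with $\nu/2<\gamma<\nu-\nu_0/2$, and let $\eta>0$ be small. Take a complete $s$-partite graph on $n$ vertices with $r$ parts of size $N+\eta(1-r/s)n+O(1)$ and $s-r$ parts of size $N-\eta rn/s+O(1)$. It has $e(T)-\eta^2\nu n^2/2+O(n)$ edges. Inside one of the larger parts, plant a complete bipartite graph with sides $\lfloor\eta n\rfloor$ and $\lfloor\gamma\eta n\rfloor$. The result has more than $e(T)$ edges.

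Give each larger part $t+1$ colors and each smaller part $t$ colors. Color the first side of the planted graph with one color of its part, and forbid that color on the second side. This yields at least
\[
\exp\big(NX+\eta n(\ell\nu-\log(t+1)-\ell\gamma)-O(1)\big)
\]
colorings. The coefficient of $\eta n$ is positive, by the choice of $\gamma$.

On the other hand, the parts of $T$ receive disjoint sets of colors. Concavity of the logarithm then gives $P_T=O(e^{NX})$. Deleting the surplus edges from our graph completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Corollary~\ref{cor:small} with Propositions~\ref{prop:large} and~\ref{prop:counter}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The largest value of $\nu$ is $\lfloor s^2/4\rfloor/s$, while $\nu_0$ increases with $t$ and is asymptotic to $2t\log t$. So the largest $t$ for which some $r$ violates \eqref{eq:crit} is $(1+o(1))s/(8\log s)$. This gives the formula for $q^*(s)$. Now apply Theorem~\ref{thm:main} with $\eps=1/9$.
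\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

By Proposition~\ref{prop:counter}, condition \eqref{eq:crit} is necessary for Conjecture~\ref{conj} whenever $q\ge s\ge2$. We conjecture that it is always sufficient. We have proved this only for large $q\ge\eps s^2/\log s$. For each fixed $s$ this leaves finitely many values of $q$, and for large $s$ all of them lie below the threshold. The bound $s=O(t\log t)$ matters in Sections~\ref{sec:stab} and~\ref{sec:large}, where errors are summed over the parts. We have not computed $q_0$.

Theorem~\ref{thm:main} also shows that, in its range, a counterexample of any one order forces counterexamples of all large orders. A direct proof of this implication would be of interest. When \eqref{eq:crit} fails, one can also ask for the least order of a counterexample. In the range of Theorem~\ref{thm:main}, Corollary~\ref{cor:small} shows that it exceeds $st\log^{12}t$.

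\begin{thebibliography}{99}

\bibitem{Birk} G.~D. Birkhoff, A determinant formula for the number of ways of coloring a map, \emph{Ann. of Math.} 14 (1912), 42--46.

\bibitem{Bro} A.~Z. Broder, On the resemblance and containment of documents, in \emph{Compression and Complexity of Sequences 1997}, IEEE, 21--29.

\bibitem{Fue} M.~M. Fuentes, The extremality of 2-partite Tur\'an graphs with respect to the number of colorings, arXiv:2201.00036.

\bibitem{Good} A.~W. Goodman, On sets of acquaintances and strangers at any party, \emph{Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{Har} L.~H. Harper, Stirling behavior is asymptotically normal, \emph{Ann. Math. Statist.} 38 (1967), 410--414.

\bibitem{Laz} F. Lazebnik, Some corollaries of a theorem of Whitney on the chromatic polynomial, \emph{Discrete Math.} 87 (1991), 53--64.

\bibitem{LPW} F. Lazebnik, O. Pikhurko and A. Woldar, Maximum number of colorings of $(2k,k^2)$-graphs, \emph{J. Graph Theory} 56 (2007), 135--148.

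\bibitem{LT} F. Lazebnik and S. Tofts, An extremal property of Tur\'an graphs, \emph{Electron. J. Combin.} 17 (2010), \#R170.

\bibitem{Lin} N. Linial, Legal coloring of graphs, \emph{Combinatorica} 6 (1986), 49--54.

\bibitem{LPS} P.-S. Loh, O. Pikhurko and B. Sudakov, Maximizing the number of $q$-colorings, \emph{Proc. London Math. Soc.} 101 (2010), 655--696.

\bibitem{MN} J. Ma and H. Naves, Maximizing proper colorings on graphs, \emph{J. Combin. Theory Ser. B} 115 (2015), 236--275; arXiv:1411.4364.

\bibitem{Nor} S. Norine, Tur\'an graphs and the number of colorings, \emph{SIAM J. Discrete Math.} 25 (2011), 260--266.

\bibitem{SSSZ} A. Sah, M. Sawhney, D. Stoner and Y. Zhao, A reverse Sidorenko inequality, \emph{Invent. Math.} 221 (2020), 665--711; arXiv:1809.09462.

\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968, 279--319.

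\bibitem{Tofts} S.~N. Tofts, An extremal property of Tur\'an graphs, II, \emph{J. Graph Theory} 75 (2014), 275--283.

\bibitem{Wilf} H.~S. Wilf, Backtrack: an $O(1)$ expected time algorithm for the graph coloring problem, \emph{Inform. Process. Lett.} 18 (1984), 119--121.

\bibitem{Zyk} A.~A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik} 24 (1949), 163--188.

\end{thebibliography}

\end{document}
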